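\documentclass[12pt,reqno]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\pmin}{\rho_\ep}
\newcommand{\fen}{F_{\ep,\pmin}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Bz}{B^0_\ep}
\newcommand{\jz}{j^0_\ep}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\meis}{\pmin e^{ih_\ex\phi^0_\ep},h_\ex A^0_\ep}
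\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}}

\title[First critical field with pinning: a short proof]{A short proof of the lower bound for the first critical field in the pinned three dimensional Ginzburg--Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'iaz-Vera and Rom\'an bounded from below the first critical field of the three dimensional Ginzburg--Landau functional with pinning, in terms of a weighted isoflux problem and with an error of order $\log|\log\ep|$. We give a short, self-contained proof of their theorem in which the vortex filaments are never constructed. The vorticity is mollified instead: a planar estimate bounds the mollified field pointwise by the averaged energy density, and the isoflux inequality applies to this field directly. The resulting estimate is linear in the free energy and holds for every configuration. As a by-product, the pinning term need not be constant near the boundary, and the $o(1)$ errors below the critical field become $O(\ep^2|\log\ep|^C)$.
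\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and earlier work}
A type-II superconductor expels a weak magnetic field. Once the intensity of the field passes a threshold $H_{c_1}$, the \emph{first critical field}, it becomes favorable to let the field in along quantized vortex filaments. Impurities change the cost of a filament, and therefore this threshold. They are modeled by the Ginzburg--Landau functional with pinning
$$
GL_\ep(\bu,\bA)=\frac12\int_\Omega\Big(|\nabla_{\bA}\bu|^2+\frac{1}{2\ep^2}(a_\ep-|\bu|^2)^2\Big)+\frac12\int_{\R^3}|\curl\bA-h_\ex H_{0,\ex}|^2 .
$$
Here
\begin{itemize}
\item the sample $\Omega\subset\R^3$ is a bounded, simply connected $C^2$ domain, with outer unit normal $\nu$;
\item $\bu:\Omega\to\C$ is the order parameter, $\bA:\R^3\to\R^3$ is the magnetic potential, and $\nabla_{\bA}=\nabla-i\bA$;
\item the applied field has intensity $h_\ex\ge0$ and a fixed profile $H_{0,\ex}=\curl A_{0,\ex}$, with $A_{0,\ex}\in H^1_\loc(\R^3,\R^3)$;
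\item the pinning term $a_\ep:\Omega\to[b,1]$ is measurable, and $b\in(0,1)$ is fixed;
\item $\ep>0$ is small, and throughout the paper we write $\ell:=|\log\ep|$.
\end{itemize}
A configuration is \emph{admissible} if it lies in $H^1(\Omega,\C)\times[h_\ex A_{0,\ex}+H_{\curl}]$, where $H_{\curl}$ consists of the fields in $H^1_\loc(\R^3,\R^3)$ with curl in $L^2(\R^3,\R^3)$. With $(z,w)=\mathrm{Re}(\bar zw)$, the supercurrent and the vorticity of a pair $(u,A)$ are
$$
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl\big(j(u,A)+A\big).
$$

When $a_\ep\equiv1$, the leading order of $H_{c_1}$ was found by Baldo, Jerrard, Orlandi, and Soner \cite{BJOS}, following work of Alama, Bronsard, and Montero \cite{ABM} on the ball. Rom\'an \cite{RomCMP} reduced the error to $O(\log\ell)$; see \cite{RSS} for a further refinement. With pinning, the lower bound for $H_{c_1}$ with this precision is the main result of D\'iaz-Vera and Rom\'an \cite[Theorem 1.2]{DVR}. A matching upper bound was obtained in \cite{RomUp} under additional assumptions.

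It was pointed out in \cite{RomMeta} that the proof of a regularity estimate used for the lower bound, \cite[Proposition 2.2]{DVR}, is incorrect. D\'iaz-Vera, Rom\'an, and Yamamoto \cite[Theorem 1.1]{DRY} repaired the argument under a stronger hypothesis on the pinning profile, and obtained errors smaller than any power of $\ell^{-1}$.

To our knowledge, every proof of the lower bound with error $O(\log\ell)$, even when $a_\ep\equiv1$, rests on the vortex approximation of \cite{RomARMA}. That construction selects a grid, builds a polyhedral current out of minimal connections, smooths their calibrations with control on the curvature of the level sets, and runs a ball construction on these surfaces, with a separate analysis near $\partial\Omega$. The purpose of this article is to prove the theorem without it.

\subsection{The Meissner configuration}
We recall from \cite{DVR} the objects that enter the statement.
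\begin{itemize}
\item $\pmin$ is the positive minimizer of $\frac12\int_\Omega|\nabla\rho|^2+\frac1{2\ep^2}(a_\ep-\rho^2)^2$. It solves
\begin{equation}\label{eq:rho}
-\Delta\pmin=\ep^{-2}\pmin(a_\ep-\pmin^2)\ \text{ in }\Omega,\qquad\partial_\nu\pmin=0\ \text{ on }\partial\Omega .
\end{equation}
By the maximum principle and elliptic regularity, $b\le\pmin^2\le1$ and $\pmin\in C^1(\overline\Omega)$.

\item $(A^0_\ep,\phi^0_\ep)$ is the minimizer of the quadratic functional
$$
J_\ep(A,\phi)=\frac12\int_\Omega\pmin^2|A-\nabla\phi|^2+\frac12\int_{\R^3}|\curl(A-A_{0,\ex})|^2
$$
over $A\in A_{0,\ex}+\dot H^1_\sigma$ and $\phi\in H^1(\Omega)$ with zero mean. Here $\dot H^1_\sigma$ is the space of divergence-free fields in $L^6(\R^3,\R^3)$ with gradient in $L^2$, normed by $\|\curl\cdot\|_{L^2}$.

\item The current $\jz:=\pmin^2(A^0_\ep-\nabla\phi^0_\ep)$ is orthogonal to gradients in $L^2(\Omega,\R^3)$, and $\Bz\in H^1(\Omega,\R^3)$ is its vector potential:
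$$
\curl\Bz=\jz\ \text{ and }\ \diver\Bz=0\ \text{ in }\Omega,\qquad\Bz\times\nu=0\ \text{ on }\partial\Omega .
$$
We check in Lemma~\ref{lem:L4} that $\Bz$ is continuous on $\overline\Omega$.
\end{itemize}
The \emph{Meissner configuration} is the admissible pair $(\meis)$.

Our standing hypothesis is condition (i) of \cite[Theorem 1.1]{DVR}: for some $\beta\in(0,1)$ and $N,C_1>0$ independent of $\ep$,
\begin{equation}\label{eq:H}
\|\pmin\|_{C^{0,\beta}(\Omega)}\le C_1\ell^N .
\end{equation}
Setting $M:=(N+1)/\beta$, we use it only through the consequence
\begin{equation}\label{eq:osc}
|\pmin^2(x)-\pmin^2(z)|\le2C_1\ell^{-1}\qquad\text{whenever }|x-z|\le\ell^{-M}.
\end{equation}

Energies are compared by means of the weighted free energy
$$
\fen(u,A):=\frac12\int_\Omega\Big(\pmin^2|\nabla_Au|^2+\frac{\pmin^4}{2\ep^2}(1-|u|^2)^2+|\curl A|^2\Big)
$$
and of the following identity. It is \cite[Proposition 1.1]{DVR}, which builds on \cite{LM,RomCMP}; we include its proof.

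\begin{prop}\label{prop:split}
Let $(\bu,\bA)$ be admissible and set
\begin{equation}\label{eq:uA}
(u,A):=\big(\pmin^{-1}\bu e^{-ih_\ex\phi^0_\ep},\ \bA-h_\ex A^0_\ep\big).
\end{equation}
Then $u\in H^1(\Omega,\C)$, $A\in H_{\curl}$, and
\begin{multline}\label{eq:split}
GL_\ep(\bu,\bA)-GL_\ep(\meis)=\fen(u,A)+\frac12\int_{\R^3\setminus\Omega}|\curl A|^2\\
-h_\ex\int_\Omega\mu(u,A)\cdot\Bz+\frac{h_\ex^2}2\int_\Omega\frac{|\jz|^2}{\pmin^2}(|u|^2-1).
\end{multline}
\end{prop}

\subsection{The weighted isoflux ratio and an \texorpdfstring{$\ep$}{epsilon}-level estimate}
Let $X$ be the set of simple oriented Lipschitz curves in $\overline\Omega$ that are closed or have both ends on $\partial\Omega$. For a curve $\Gamma$, write $\ip{\Gamma}{\Bz}$ for the circulation of $\Bz$ along $\Gamma$, and $|\pmin^2\Gamma|$ for the integral of $\pmin^2$ with respect to arc length. Define
\begin{equation}\label{eq:R}
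\RR_\ep:=\sup_{\Gamma\in X}\frac{\ip{\Gamma}{\Bz}}{|\pmin^2\Gamma|},\qquad H^\ep_{c_1}:=\frac{\ell}{2\RR_\ep}.
\end{equation}
In \eqref{eq:split}, a filament along $\Gamma$ costs about $\pi\ell|\pmin^2\Gamma|$ and gains about $2\pi h_\ex\ip{\Gamma}{\Bz}$. The next inequality extends this comparison to arbitrary configurations. It assumes no bound on the energy and has no additive error.

\begin{theorem}\label{thm:key}
Assume \eqref{eq:H} and $\liminf_{\ep\to0}\RR_\ep>0$. There exist $C_0,\ep_0>0$ such that, for all $\ep<\ep_0$ and all $(u,A)\in H^1(\Omega,\C)\times H^1(\Omega,\R^3)$,
\begin{equation}\label{eq:key}
\left|\int_\Omega\mu(u,A)\cdot\Bz\right|\le\frac{2\RR_\ep}{\ell-C_0\log\ell}\,\fen(u,A).
\end{equation}
\end{theorem}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and $\liminf_{\ep\to0}\RR_\ep>0$. There exist $\ep_0,K_0,C>0$ such that, if $\ep<\ep_0$ and $h_\ex\le H^\ep_{c_1}-K_0\log\ell$, then every global minimizer $(\bu,\bA)$ of $GL_\ep$ satisfies, with $(u,A)$ as in \eqref{eq:uA},
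\begin{enumerate}[leftmargin=*,itemsep=3pt,label={\normalfont(\alph*)}]
\item $\|\mu(u,A)\|_{L^1(\Omega)}+\fen(u,A)\le C\ep^2\ell^{4M+6}$,
\item $|GL_\ep(\bu,\bA)-GL_\ep(\meis)|\le C\ep^2\ell^{4M+6}$.
\end{enumerate}
Moreover, let $c>0$, $\alpha\in(0,\frac12)$, $\ep<\ep_0$, and $h_\ex\le\ep^{-\alpha}$. Every admissible $(\bu,\bA)$ with $|\bu|>c$ and $GL_\ep(\bu,\bA)\le GL_\ep(\meis)$ satisfies
$$
|GL_\ep(\bu,\bA)-GL_\ep(\meis)|\le C(c)\,\ep^{2-4\alpha}\ell^{4M}=o(1).
$$
\end{theorem}

This contains \cite[Theorem 1.2]{DVR}. There the vorticity is measured in the dual of $C^{0,\gamma}_T(\Omega,\R^3)$, $\gamma\in(0,1]$, the space of H\"older fields normal to $\partial\Omega$, and this dual norm is bounded by the $L^1$ norm. The further hypothesis of \cite{DVR,DRY}, that $a_\ep$ be constant near $\partial\Omega$, is not needed.

The rate in (a) has the following consequence. It was proved in \cite[Theorem 1.2]{DRY} through a pseudomonotonicity formula, assuming in addition that $\|\nabla\pmin\|_{L^\infty}$ is bounded by a power of $\ell$.

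\begin{corollary}\label{cor:unif}
The global minimizers in Theorem~\ref{thm:main} satisfy $\|1-|u|\|_{L^\infty(\Omega)}\to0$ as $\ep\to0$.
\end{corollary}

To prove Theorem~\ref{thm:key}, we average the vorticity over balls whose radius is a negative power of $\ell$. The average over one ball is a single vector. Slicing the ball by the planes orthogonal to this vector bounds its length by the mean energy in the ball, with the sharp constant. The averaged field is smooth and divergence-free, so its pairing with $\Bz$ is controlled by $\RR_\ep$. Unlike \cite{RomARMA}, this argument does not locate the filaments.

The individual tools are classical. The planar estimate, Lemma~\ref{lem:2d}, is a form of the Jacobian estimate of Jerrard and Soner \cite{JS}. We prove it by the ball growth method of Sandier \cite{San} and Jerrard \cite{Jer} (see also \cite[Chapters 4 and 6]{SS}), applied to a modified Jacobian as in \cite{ABO}. Slicing by planes was used for asymptotic lower bounds in \cite{JS,SSprod}. Lemma~\ref{lem:iso} is a calibration argument in the spirit of \cite{BCL}; it could also be deduced from Smirnov's decomposition \cite{Smi}, and a dual description of the critical field appears in \cite{BJOS}. The averaging is de Rham's regularization \cite{dR}, combined with an inward shift as in \cite{EG}. What is new here is their combination into \eqref{eq:key}.

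\subsection*{Outline of the paper}
Section~\ref{sec:meissner} contains an $L^4$ bound for $\jz$ and the proof of Proposition~\ref{prop:split}. Section~\ref{sec:iso} extends the isoflux inequality from curves to divergence-free fields. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:unif} from Theorem~\ref{thm:key}, which is proved in Section~\ref{sec:key}.

\section{Meissner configuration and energy splitting}\label{sec:meissner}

\subsection{Notation and classical results}
From now on $\ep$ is small, and $C$ denotes constants that do not depend on $\ep$, on $h_\ex$, or on the configuration. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We use two facts from the linear theory on bounded $C^2$ domains.
\begin{enumerate}[leftmargin=*,label=(L\arabic*)]
\item\label{L1} The orthogonal projection $Q$ of $L^2(\Omega,\R^3)$ onto $\nabla H^1(\Omega)$ maps $L^4$ boundedly into $L^4$ \cite{SiSo}.
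\item\label{L2} If $B$, $\diver B$, and $\curl B$ are in $L^4(\Omega)$ and $B\times\nu=0$ on $\partial\Omega$, then $B\in W^{1,4}(\Omega,\R^3)\subset C(\overline\Omega,\R^3)$ \cite[Section 3]{AS}.
\end{enumerate}

We work with the unweighted density
$$
e_\ep=e_\ep(u,A):=\frac12|\nabla_Au|^2+\frac b{4\ep^2}(1-|u|^2)^2+\frac12|\curl A|^2 .
$$
Since $b\le\pmin^2\le1$,
\begin{equation}\label{eq:eF}
b\int_\Omega e_\ep\le\int_\Omega\pmin^2e_\ep\le\fen(u,A).
\end{equation}
For orthonormal vectors $\tau_1,\tau_2$ and $\tau_3=\tau_1\times\tau_2$, differentiating $j(u,A)$ gives
\begin{equation}\label{eq:mu}
\mu(u,A)\cdot\tau_3=2\,(i\,\tau_1\cdot\nabla_Au,\ \tau_2\cdot\nabla_Au)+(1-|u|^2)\curl A\cdot\tau_3 .
\end{equation}
By this formula and Young's inequality,
\begin{equation}\label{eq:pointwise}
|\mu(u,A)|\le Ce_\ep,\qquad\big|1-|u|^2\big|\,|\nabla_Au|\le C\ep\,e_\ep .
\end{equation}
By \eqref{eq:mu} and the embedding $H^1\subset L^6$, the maps $\fen$, $\mu$, and $j$ are continuous from $H^1(\Omega,\C)\times H^1(\Omega,\R^3)$ to $\R$, $L^1$, and $L^{3/2}$, respectively.

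\subsection{Integrability of the Meissner current}
The next lemma is the only quantitative information we need on $\Bz$. A bound of this kind was announced in \cite{RomMeta}; see \cite{DRY} for related estimates under a Sobolev hypothesis on $\pmin$. The proof is a global form of freezing the coefficients.

\begin{lemma}\label{lem:L4}
We have $\|\nabla\phi^0_\ep\|_4+\|\jz\|_4\le C\ell^M$, and $\Bz$ is continuous on $\overline\Omega$.
\end{lemma}

\begin{proof}
Write $w=\pmin^2$ and $\phi=\phi^0_\ep$. From $J_\ep(A^0_\ep,\phi)\le J_\ep(A_{0,\ex},0)\le C$ and the Sobolev inequalities, we get $\|A^0_\ep\|_4+\|\phi\|_4\le C$. Since $Q\jz=0$, every Lipschitz function $f$ satisfies
\begin{equation}\label{eq:freeze}
f\nabla\phi+\phi\nabla f=Q\nabla(f\phi)=Q\big(wA^0_\ep+(f-w)\nabla\phi+\phi\nabla f\big).
\end{equation}
By \ref{L1}, the choice $f=w$ shows that $\nabla\phi\in L^4$. Next choose
$$
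f(x)=\inf_{z\in\Omega}\big(w(z)+\ell^M|x-z|\big).
$$
Then $b\le f\le w$ and $|\nabla f|\le\ell^M$. Only points with $|x-z|\le\ell^{-M}$ matter in the infimum, so $w-f\le C\ell^{-1}$ by \eqref{eq:osc}. Now \eqref{eq:freeze} and \ref{L1} give
$$
b\|\nabla\phi\|_4\le C\ell^{-1}\|\nabla\phi\|_4+C\ell^M .
$$
The bounds follow by absorption, and the continuity of $\Bz$ follows from \ref{L2}.
\end{proof}

Since $\Bz\times\nu=0$, we have $\int_\Omega\curl Y\cdot\Bz=\int_\Omega Y\cdot\jz$ for every smooth field $Y$ on $\overline\Omega$. By density and the lemma, every pair $(u,A)$ in $H^1\times H^1$ therefore satisfies
\begin{equation}\label{eq:parts}
\int_\Omega\mu(u,A)\cdot\Bz=\int_\Omega\big(j(u,A)+A\big)\cdot\jz .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:split}}
\begin{proof}
We have $u\in H^1$ because $\pmin\in C^1(\overline\Omega)$ and $\bu,\nabla\phi^0_\ep\in L^4$. Clearly $A\in H_{\curl}$. Expanding the squares,
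\begin{align*}
|\nabla_{\bA}\bu|^2&=\nabla\pmin\cdot\nabla(\pmin|u|^2)+\pmin^2|\nabla_Au|^2-2h_\ex\,j(u,A)\cdot\jz+h_\ex^2\pmin^{-2}|\jz|^2|u|^2,\\
(a_\ep-|\bu|^2)^2&=(a_\ep-\pmin^2)^2+2\pmin^2(a_\ep-\pmin^2)(1-|u|^2)+\pmin^4(1-|u|^2)^2 .
\end{align*}
Subtract the same expressions for $(u,A)=(1,0)$, which is the Meissner configuration. Testing \eqref{eq:rho} with $\pmin(|u|^2-1)$ shows that the terms containing $\nabla\pmin$ and $a_\ep$ cancel in the difference of the energies.

It remains to compute the cross term in the magnetic energy. The minimality of $(A^0_\ep,\phi^0_\ep)$ gives
$$
\int_{\R^3}\curl(A^0_\ep-A_{0,\ex})\cdot\curl A=-\int_\Omega\jz\cdot A
$$
for $A\in\dot H^1_\sigma$. Both sides vanish on gradients, and every field in $H_{\curl}$ is the sum of a gradient and an element of $\dot H^1_\sigma$. So the identity holds on $H_{\curl}$. Adding up the terms and using \eqref{eq:parts}, we obtain \eqref{eq:split}.
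\end{proof}

\section{The weighted isoflux inequality for vector fields}\label{sec:iso}

Reversing orientations shows that $\RR_\ep\ge0$, and $\RR_\ep<\infty$ because $\Bz$ is bounded.

\begin{lemma}\label{lem:iso}
If $m\in C^1(\overline\Omega,\R^3)$ and $\diver m=0$, then
$$
\left|\int_\Omega m\cdot\Bz\right|\le\RR_\ep\int_\Omega\pmin^2|m| .
$$
\end{lemma}

\begin{proof}
For a polygonal path $\Gamma$ in $\overline\Omega$, not necessarily simple, let
$$
G(\Gamma):=\ip{\Gamma}{\Bz}-\RR_\ep|\pmin^2\Gamma|,
$$
where length is counted with multiplicity. Then $G(\Gamma)\le0$ if both ends of $\Gamma$ lie on $\partial\Omega$. Indeed, after subdivision $\Gamma$ is a walk on a finite embedded graph. Erasing its loops one at a time splits it into simple closed polygons, edges traversed back and forth, and at most one simple arc with the same ends as $\Gamma$. On each piece $G\le0$, by \eqref{eq:R} and $\RR_\ep\ge0$.

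For $x\in\Omega$, let $\psi(x)$ be the supremum of $G$ over the polygonal paths in $\overline\Omega$ from $\partial\Omega$ to $x$. If $\bar x$ is a boundary point nearest to $x$, the previous paragraph gives
$$
G([\bar x,x])\le\psi(x)\le-G([x,\bar x]).
$$
So $\psi$ is finite and tends to zero at $\partial\Omega$. Appending a segment to a path gives
$$
\psi(z)-\psi(x)\ge G([x,z])\qquad\text{whenever }[x,z]\subset\Omega .
$$
Hence $\psi$ is locally Lipschitz, and wherever it is differentiable, $\nabla\psi\cdot\tau\ge\Bz\cdot\tau-\RR_\ep\pmin^2$ for every unit vector $\tau$. That is,
$$
|\Bz-\nabla\psi|\le\RR_\ep\pmin^2\quad\text{a.e. in }\Omega .
$$
In particular $\psi\in H^1_0(\Omega)$, so $\int_\Omega m\cdot\Bz=\int_\Omega m\cdot(\Bz-\nabla\psi)$, and the lemma follows.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F=\fen(u,A)$, and let $\mathcal E$ be the left-hand side of \eqref{eq:split}. In both parts of the theorem, $\mathcal E\le0$.

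\step{1}{A common reduction}
By Lemma~\ref{lem:L4},
$$
T:=h_\ex^2\int_\Omega|\jz|^2\,\big|1-|u|^2\big|\le h_\ex^2\|\jz\|_4^2\,\big\|1-|u|^2\big\|_2\le C\ep h_\ex^2\ell^{2M}F^{1/2}.
$$
Suppose that, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:theta}
h_\ex\int_\Omega\mu(u,A)\cdot\Bz\le(1-\theta)F+CT .
\end{equation}
The last term in \eqref{eq:split} is at least $-CT$, so
$$
0\ge\mathcal E\ge\theta F-C\ep h_\ex^2\ell^{2M}F^{1/2}.
$$
This bounds first $F$ and then $|\mathcal E|$. Since $\|\mu(u,A)\|_1\le CF$ by \eqref{eq:eF} and \eqref{eq:pointwise}, we find
\begin{equation}\label{eq:concl}
\|\mu(u,A)\|_1+F+|\mathcal E|\le C\theta^{-2}\ep^2h_\ex^4\ell^{4M}.
\end{equation}

\step{2}{Below the critical field. Proof of (a) and (b)}
Fix $\RR_*>0$ such that $\RR_\ep\ge\RR_*$ for small $\ep$, and take $K_0=(C_0+1)/(2\RR_*)$. Then $2\RR_\ep h_\ex\le\ell-(C_0+1)\log\ell$, and Theorem~\ref{thm:key} yields
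$$
h_\ex\int_\Omega\mu(u,A)\cdot\Bz\le\frac{\ell-(C_0+1)\log\ell}{\ell-C_0\log\ell}\,F\le(1-\ell^{-1})F .
$$
So \eqref{eq:theta} holds with $\theta=\ell^{-1}$. As $h_\ex\le C\ell$, items (a) and (b) follow from \eqref{eq:concl}.

\step{3}{Vortexless configurations}
If $|\bu|>c$, then $|u|>c$ and $v=u/|u|\in H^1(\Omega,\C)$. All covariant derivatives of $v$ are real multiples of $iv$, so $\mu(v,A)=0$ by \eqref{eq:mu}. Also, $j(v,A)=|u|^{-2}j(u,A)$. Subtracting \eqref{eq:parts} for $v$ from \eqref{eq:parts} for $u$, we get
\begin{align*}
h_\ex\int_\Omega\mu(u,A)\cdot\Bz&=h_\ex\int_\Omega(1-|u|^{-2})\,j(u,A)\cdot\jz\\
&\le\frac14\int_\Omega\pmin^2|\nabla_Au|^2+h_\ex^2\int_\Omega\frac{(1-|u|^2)^2}{\pmin^2|u|^2}|\jz|^2\le\frac F2+\frac{1+c^{-2}}b\,T .
\end{align*}
So \eqref{eq:theta} holds with $\theta=\frac12$ and $C=C(c)$. For $h_\ex\le\ep^{-\alpha}$, estimate \eqref{eq:concl} gives the last assertion.
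\end{proof}

The corollary is not used elsewhere. It follows from the usual argument at scale $\ep$, which goes back to \cite{BBH}.

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Comparison with $\bu/\max(1,|\bu|)$ shows that $|\bu|\le1$. Pass to the Coulomb gauge in $\Omega$. Then $\bA$ is orthogonal to gradients, and $\|\bA\|_6\le C\|\curl\bA\|_2\le C\ell$ by (a). Given $x_0\in\Omega$, set $U(y)=\bu(x_0+\ep y)$ and $W(y)=\ep\bA(x_0+\ep y)$ on $(\Omega-x_0)/\ep$, so that $\|W\|_{L^6}\le C\ep^{1/2}\ell$. The Euler--Lagrange equation for $\bu$ becomes
$$
\int(\nabla U-2iWU)\cdot\nabla\xi=\int\big(a_\ep(x_0+\ep y)-|U|^2-|W|^2\big)U\xi\qquad\text{for all }\xi\in C_c^\infty(\R^3).
$$
This is a Neumann problem for the Laplacian on uniformly Lipschitz domains. We have $|U|\le1$, the term $WU$ is bounded in $L^6$, and the source is locally bounded in $L^3$. The H\"older estimate up to the boundary \cite[Chapter 5]{Lie} gives $|U(y)-U(0)|\le C|y|^\kappa$ for $|y|\le1$, with $C,\kappa>0$ independent of $\ep$ and $x_0$.

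Fix $s>0$ and suppose that $|1-|u(x_0)||\ge s$. By the last estimate and \eqref{eq:osc}, for small $\ep$ we have $|1-|u||\ge s/2$ on $\Omega\cap B(x_0,c_s\ep)$, for some $c_s>0$. The potential term then gives $\fen(u,A)\ge c_s'\ep$ with $c_s'>0$, which contradicts (a) for small $\ep$.
\end{proof}

\section{The \texorpdfstring{$\ep$}{epsilon}-level estimate}\label{sec:key}

\subsection{A planar estimate}
In the plane, $j$, $\mu$, and $e_\ep$ are defined by the same formulas, with the scalar curl, and \eqref{eq:pointwise} still holds.

\begin{lemma}\label{lem:2d}
For each $p\ge1$ there exist $C,\ep_0>0$, depending only on $p$ and $b$, with the following property. Let $\ep<\ep_0$, let $D\subset\R^2$ be a closed disc of radius at most $1$, and let $(u,A)$ be smooth on $D$. If $\chi:D\to[0,1]$ is smooth, vanishes on $\partial D$, and satisfies $|\nabla\chi|\le\ell^p$, then
$$
\left|\int_D\chi\,\mu(u,A)\right|\le\frac2\ell\Big(1+C\frac{\log\ell}\ell\Big)\int_De_\ep(u,A).
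$$
\end{lemma}

\begin{proof}
Set
$$
E=\int_De_\ep,\qquad r_0=\ep\ell^{2p+7},\qquad r_1=\ell^{-p-3}.
$$
Note that errors of size $C\ell^{-2}E$ are allowed by the statement.

\step{1}{Reductions}
Fix a smooth $g:[0,\infty)\to\R$ with $g(s)=1/s$ for $s\ge\frac14$, and let
$$
\omega=g(|u|^2)\,j(u,A)+A,\qquad\tilde\mu=\curl\omega .
$$
Where $|u|>\frac12$, the field $\omega$ is the gradient of the local phase of $u$, so $\tilde\mu=0$. Where $|u|\le\frac12$, we have $e_\ep\ge1$, and hence $|\tilde\mu|\le C(|\nabla_Au|^2+|\curl A|)\le Ce_\ep$. Furthermore, on all of $D$,
$$
|\omega-A|\le C|\nabla_Au|,\qquad|\omega-A-j(u,A)|\le C\big|1-|u|^2\big|\,|\nabla_Au|\le C\ep\,e_\ep .
$$
Integration by parts gives $|\int_D\chi(\mu-\tilde\mu)|\le C\ep\ell^pE$, so it suffices to estimate $\int_D\chi\tilde\mu$.

If $E\ge\ell^{2p+4}$, another integration by parts gives
$$
\left|\int_D\chi\tilde\mu\right|\le\int_D\big(\ell^p|\omega-A|+|\curl A|\big)\le C\ell^pE^{1/2}\le C\ell^{-2}E .
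$$
If $D$ has radius at most $r_1$, then $\chi\le\ell^{-3}$ and the same bound holds. We may thus assume that $E\le\ell^{2p+4}$ and that the radius of $D$ exceeds $r_1$.

\step{2}{Covering the set where $|u|$ is small}
By the coarea formula, the inequality $|\nabla|u||\le|\nabla_Au|$, and \eqref{eq:pointwise}, some $t\in[1-2\ell^{-1},1-\ell^{-1}]$ satisfies
$$
\mathcal H^1(\{|u|=t\})\le\ell^2\int_D\big|1-|u|^2\big|\,\big|\nabla|u|\big|\le C\ep\ell^2E<\frac{r_0}2 .
$$
The compact set $\{|u|=t\}$ can therefore be covered by finitely many closed discs whose radii add up to $r_0$. Two discs that meet can be \emph{merged}, that is, replaced by a disc that contains both and whose radius is the sum of theirs. After finitely many mergers we obtain a disjoint family $\mathcal B_0$.

The set $D\setminus\bigcup\mathcal B_0$ is connected. To join two of its points, follow a segment and bypass each slightly enlarged disc along its boundary circle, whose intersection with $D$ is connected. Thus $|u|-t$ has a constant sign on this set. Its area is at least $\pi(r_1^2-r_0^2)$, which exceeds the bound $C\ep^2\ell^2E$ for the area of $\{|u|\le t\}$. Hence
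\begin{equation}\label{eq:outside}
|u|>t\quad\text{and}\quad\tilde\mu=0\qquad\text{in }D\setminus\bigcup\mathcal B_0 .
\end{equation}

\step{3}{Growing the discs}
Let every disc grow about its center according to $dr/ds=r$, and merge discs whenever they meet. This produces families $\mathcal B_s$ of disjoint closed discs, with increasing unions and total radius $r_0e^s$. Only finitely many mergers occur. We stop at
$$
S=\log(r_1/r_0)=\ell-(3p+10)\log\ell .
$$
If $s>0$ and $B\in\mathcal B_s$ is contained in $D$, then $|u|>t$ on $\partial B$, and
$$
\int_B\tilde\mu=\oint_{\partial B}\omega=2\pi d_B,\qquad d_B:=\deg(u/|u|,\partial B)\in\mathbb Z .
$$
Let $\mathcal G$ be the family of discs of $\mathcal B_S$ contained in $D$, and let $n=\sum_{B\in\mathcal G}|d_B|$. On each disc of $\mathcal G$, the function $\chi$ oscillates by at most $2r_1\ell^p=2\ell^{-3}$. Any other disc of $\mathcal B_S$ that meets $D$ also meets $\partial D$, so $\chi\le2\ell^{-3}$ on it. By \eqref{eq:outside}, $0\le\chi\le1$, and $|\tilde\mu|\le Ce_\ep$, we conclude that
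\begin{equation}\label{eq:n}
\left|\int_D\chi\tilde\mu\right|\le2\pi n+C\ell^{-3}E .
\end{equation}

\step{4}{Bounding $n$}
For $0<s\le S$, let $\mathcal G_s$ consist of the discs of $\mathcal B_s$ that lie in a disc of $\mathcal G$. By \eqref{eq:outside} the degrees add up, so $\sum_{B\in\mathcal G_s}|d_B|\ge n$. Let $B\in\mathcal G_s$ have radius $r_B$. On $\partial B$ we have $|\omega-A|\le t^{-1}|\nabla_Au|$, while $\int_B|\curl A|\le Cr_1E^{1/2}\le C\ell^{-1}$. By Stokes' theorem and the Cauchy--Schwarz inequality,
$$
2\pi|d_B|\le\int_{\partial B}|\omega-A|+\int_B|\curl A|\le\frac1t\Big(4\pi r_B\int_{\partial B}e_\ep\Big)^{1/2}+\frac C\ell .
$$
Since $d_B$ is an integer, it follows that $r_B\int_{\partial B}e_\ep\ge(1-C\ell^{-1})\pi|d_B|$. As $s$ varies, these circles sweep out annuli in $D$ with disjoint interiors, and $dr_B=r_B\,ds$. Therefore
$$
E\ge\int_0^S\sum_{B\in\mathcal G_s}r_B\int_{\partial B}e_\ep\;ds\ge(1-C\ell^{-1})\,\pi nS .
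$$
Inserting this bound for $n$ into \eqref{eq:n} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
\begin{proof}
By density, we may assume that $(u,A)$ is smooth on $\overline\Omega$. Write
$$
Y=j(u,A)+A,\qquad\mu=\curl Y,\qquad F=\fen(u,A),\qquad\delta=\ell^{-4M-8}.
$$
Let $B_1$ be the unit ball of $\R^3$. Choose $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$, $|\nabla\chi|\le2\ell$, and $\chi(y)=1$ for $|y|\le1-\ell^{-1}$. Put $\eta=\chi/\int\chi$.

\step{1}{The average of the vorticity over a ball}
We claim that, if $\overline{B(z,\delta)}\subset\overline\Omega$, then
\begin{equation}\label{eq:avg}
\left|\int_{B_1}\eta(y)\mu(z+\delta y)\,dy\right|\le\frac2\ell\Big(1+C\frac{\log\ell}\ell\Big)\frac1{|B_1|}\int_{B_1}e_\ep(z+\delta y)\,dy .
\end{equation}
Let $\tau$ be a unit vector parallel to the integral on the left. The planes orthogonal to $\tau$ cut $\overline{B(z,\delta)}$ into discs. On each disc, $\mu\cdot\tau$ is the planar vorticity of the pair formed by $u$ and the tangential part of $A$, and the planar energy density of this pair is at most $e_\ep$. Apply Lemma~\ref{lem:2d} on each disc, with the cutoff $\chi((\cdot-z)/\delta)$ and $p=4M+10$, and integrate over the planes. Since $\int\chi\ge(1-\ell^{-1})^3|B_1|$, this gives \eqref{eq:avg}.

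\step{2}{Regularization inside $\Omega$}
Fix $V\in C_c^\infty(\R^3,\R^3)$, depending only on $\Omega$, such that $V\cdot\nu\le-2$ on $\partial\Omega$. For $0\le t\le\delta$ and $|y|\le1$, let
$$
\Psi_{t,y}(x)=x+t\,(V(x)+y),\qquad P_t=D\Psi_{t,y}=I+t\,DV .
$$
We have $(V+y)\cdot\nu\le-1$ on $\partial\Omega$. So for small $\ep$, each $\Psi_{t,y}$ is a diffeomorphism of $\R^3$ that maps $\overline\Omega$ into itself. We can thus define smooth fields on $\overline\Omega$ by averaging the pullbacks of $Y$:
$$
Y_t=P_t^{\mathsf T}\int_{B_1}\eta(y)\,Y\circ\Psi_{t,y}\,dy,\qquad Y_0=Y .
$$
The chain rule gives
\begin{align}
\curl Y_t&=(\det P_t)\,P_t^{-1}\int_{B_1}\eta(y)\,\mu\circ\Psi_{t,y}\,dy,\label{eq:curlYt}\\
\partial_tY_t&=\sigma_t+\nabla\int_{B_1}\eta(y)\,(V+y)\cdot(Y\circ\Psi_{t,y})\,dy,\label{eq:cartan}
\end{align}
where
$$
\sigma_t=P_t^{\mathsf T}\int_{B_1}\eta(y)\,(\mu\circ\Psi_{t,y})\times(V+y)\,dy .
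$$
In the language of forms, \eqref{eq:curlYt} says that pullback commutes with $d$, and \eqref{eq:cartan} is Cartan's formula. Since $\jz$ is orthogonal to gradients, \eqref{eq:parts} and \eqref{eq:cartan} yield
\begin{equation}\label{eq:two}
\int_\Omega\mu\cdot\Bz=\int_\Omega Y\cdot\jz=\int_\Omega\curl Y_\delta\cdot\Bz-\int_0^\delta\!\!\int_\Omega\sigma_t\cdot\jz\,dx\,dt .
\end{equation}

\step{3}{The main term}
Apply Lemma~\ref{lem:iso} to $m=\curl Y_\delta$. Then use \eqref{eq:curlYt}, the fact that $P_\delta=I+O(\delta)$, and \eqref{eq:avg} at $z=x+\delta V(x)$. We obtain
$$
\left|\int_\Omega\curl Y_\delta\cdot\Bz\right|\le\frac{2\RR_\ep}\ell\Big(1+C\frac{\log\ell}\ell\Big)\frac1{|B_1|}\int_{B_1}\int_\Omega\pmin^2(x)\,e_\ep(\Psi_{\delta,y}(x))\,dx\,dy .
$$
As $|\Psi_{\delta,y}(x)-x|\le C\delta\le\ell^{-M}$, estimate \eqref{eq:osc} gives $\pmin^2(x)\le(1+C\ell^{-1})\pmin^2(\Psi_{\delta,y}(x))$. After a change of variables, \eqref{eq:eF} shows that the inner integral is at most $(1+C\ell^{-1})F$. Hence
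\begin{equation}\label{eq:mainterm}
\left|\int_\Omega\curl Y_\delta\cdot\Bz\right|\le\frac{2\RR_\ep}\ell\Big(1+C\frac{\log\ell}\ell\Big)F .
\end{equation}

\step{4}{The error term}
Extend $|\mu|$ by zero outside $\overline\Omega$, and let $k_t=t^{-3}\mathbf 1_{B(0,t)}$. Since $\eta\le C$, we have $|\sigma_t|\le C\,(k_t*|\mu|)\circ\Psi_{t,0}$. By Young's convolution inequality, \eqref{eq:eF}, and \eqref{eq:pointwise},
$$
\|\sigma_t\|_{4/3}\le C\|k_t\|_{L^{4/3}(\R^3)}\|\mu\|_1\le Ct^{-3/4}F .
$$
Lemma~\ref{lem:L4} and the choice of $\delta$ now give
\begin{equation}\label{eq:errorterm}
\left|\int_0^\delta\!\!\int_\Omega\sigma_t\cdot\jz\,dx\,dt\right|\le C\delta^{1/4}\ell^MF=C\ell^{-2}F .
\end{equation}
Because $\RR_\ep$ is bounded away from zero, this error can be absorbed into the constant in \eqref{eq:mainterm}. Together, \eqref{eq:two}, \eqref{eq:mainterm}, and \eqref{eq:errorterm} prove \eqref{eq:key}.
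\end{proof}

\end{document}
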